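\documentclass{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\subsetm}{\stackrel{{\rm m}}{\subset}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ribbon concordance via colorings near critical points]
{Ribbon concordance of surface-knots \\
via colorings near critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the necessary conditions for ribbon concordance
that Carter, Saito and Satoh obtained from quandle cocycle invariants.
No normal form of the concordance is needed:
the piece of surface just above a critical point of index $0$ or $1$
is connected, so it has a single color, and this color can be passed down.
We also prove their vanishing theorem for $2$-bridge knots
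without using surfaces in $4$-space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In this paper a {\it surface-link} is a closed oriented smooth surface
in $\R^4$, considered up to ambient isotopy,
and a {\it surface-knot} is a connected one.
A {\it ribbon cobordism} from $F_0$ to $F_1$ is a compact oriented
$3$-manifold $M$, properly embedded in $\R^4\times[0,1]$
with boundary $(F_1\times\{1\})\cup(-F_0\times\{0\})$,
on which the height $t\in[0,1]$ is a Morse function
without critical points of index $2$ or $3$.
If $F_0$ and $F_1$ are surface-knots and $M$ can be chosen
diffeomorphic to $F_0\times[0,1]$,
then $F_1$ is {\it ribbon concordant} to $F_0$, written $F_1\geq F_0$.

This relation goes back to Gordon \cite{Gor} in the classical dimension.
Carter, Saito and Satoh \cite{CSS} obstructed it for surface-knots
by means of quandles \cite{Joy, Mat}.
A quandle $3$-cocycle $\theta$ with values in an abelian group $A$
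gives a multi-set $\Phi_\theta(F)$ of elements of $A$,
the {\it cocycle invariant} of \cite{CJKLS}.
Write $A'\subsetm A''$ when every element occurring in the multi-set $A'$
also occurs in $A''$.
The main theorem of \cite{CSS} is the case $F_1\geq F_0$ of the following.

\begin{theorem}\label{thm11}
If there is a ribbon cobordism from $F_0$ to $F_1$,
then $\Phi_\theta(F_1)\subsetm\Phi_\theta(F_0)$
for every $3$-cocycle $\theta$ of every quandle.
\end{theorem}

The proof in \cite{CSS} starts from a normal form for the whole concordance.
A diagram of $F_1$ is built from a diagram of $F_0$, $n$ trivial spheres,
and $n$ long thin $1$-handles,
where the $j$th handle joins the $j$th sphere to $F_0$
and the handles cross the sheets in meridian disks.
A coloring is restricted to the punctured diagram of $F_0$
and extended over the punctures.
This is quick once the normal form is granted, as it is there.
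To establish the normal form, however, one has to reorder the critical points,
slide the handles, and then shrink them and arrange their projections.
Cazet \cite{Caz} extended the theorem to symmetric quandles
and to any number of handles by the same method,
and we know of no other proof in the literature.

The aim of this paper is to remove the normal form.
We leave the critical points where they are
and pass them one at a time, from the top down.
Each of them changes the diagram only in a small ball without double points.
In this ball the upper diagram is a sphere or an annulus, so it has one color,
and we paint the lower diagram with that color.
The only tools are the Morse lemma, general position,
and the isotopy invariance of $\Phi_\theta$.

The same step proves the second condition of \cite{CSS}.
It concerns a family $\Omega_\phi(F)$ of multi-sets,
indexed by $H_1(F;\Z)$ and defined from a $2$-cocycle $\phi$.

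\begin{theorem}\label{thm12}
If $F_1\geq F_0$, then every $A'\in\Omega_\phi(F_1)$
satisfies $A'\subsetm A''$ for some $A''\in\Omega_\phi(F_0)$.
\end{theorem}

The remaining theorem of \cite{CSS} is about the cocycle invariant
$\Phi_\phi(K)$ of a classical knot.
It is deduced there from $\Omega_\phi$
and a theorem of Boyle on knotted tori.
We prove it directly from the knot group.

\begin{theorem}\label{thm13}
If $K$ is a $2$-bridge knot and $\phi$ is a $2$-cocycle
of an involutory quandle, then every element of $\Phi_\phi(K)$ is zero.
\end{theorem}

Sections~\ref{sec2}, \ref{sec3} and \ref{sec4} prove
Theorems~\ref{thm11}, \ref{thm12} and \ref{thm13}, respectively,
and each begins with the definitions it needs.
No result of \cite{CSS} is assumed.
The applications to twist-spun knots given there are not repeated.

\begin{remark}
{\rm We claim only the proofs, and they borrow several ideas.
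Comparing two colored diagrams with the same triple points
is the idea of \cite{CSS}.
Iwakiri \cite{Iwa} also used the behavior of colorings and weights
under $1$-handle surgery.
Horvat and Mar\v{c}i\v{c} \cite{HM} follow the quandle
of a cobordism of classical links through one critical point at a time.
They point out that colorings need not descend
along a classical ribbon concordance.
This agrees with our argument:
in that dimension the piece just above a saddle
consists of two arcs, which may have different colors.}
\end{remark}

\section{Obstructions by using $3$-cocycles}\label{sec2}

We recall the definitions from \cite{CJKLS}.
A {\it quandle} is a set $X$ with an operation $*$
such that $a*a=a$, each map $x\mapsto x*a$ is bijective,
and $(a*b)*c=(a*c)*(b*c)$.
A {\it $3$-cocycle} is a map $\theta:X^3\to A$
with $\theta(a,a,b)=\theta(a,b,b)=0$ and
\begin{multline*}
\theta(a,c,d)-\theta(a,b,d)+\theta(a,b,c)\\
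=\theta(a*b,c,d)-\theta(a*c,b*c,d)+\theta(a*d,b*d,c*d).
\end{multline*}

Fix a linear projection $\pi:\R^4\to\R^3$.
The image of a surface-link $F$ in general position
has only double curves, triple points and branch points as singularities.
Cutting the lower branch along each double curve gives a {\it diagram} $D$,
whose pieces are called {\it sheets}.
A {\it coloring} $C\in\Col_X(D)$ assigns an element of $X$ to each sheet,
subject to one rule:
on passing under a sheet colored $b$ in the direction of its orientation normal,
the color changes from $a$ to $a*b$.
The pair $(a,b)$ is the color of such a double point.

At a triple point, take the octant from which all three normals point away,
and let $a,b,c$ be the colors of the bottom, middle and top sheets facing it.
The triple point has weight $\pm\theta(a,b,c)$,
with the sign $+$ when the top, middle and bottom normals form a positive frame.
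Let $W_\theta(C)$ be the sum of these weights, and define the multi-set
$$\Phi_\theta(F)=\{W_\theta(C)\mid C\in\Col_X(D)\}.$$

That $\Phi_\theta(F)$ is well defined is the following standard fact;
see \cite{Ros} and the proof of \cite[Theorem~5.6]{CJKLS}
(where $X$ is assumed finite only in order to form a state sum).

\begin{itemize}
\item[(R)]
Any two diagrams of a surface-link are related by isotopies of $\R^3$
and finitely many Roseman moves.
Each move takes place in a $3$-ball
over which the surface is a union of disjoint disks.
A coloring on one side of the move agrees outside this ball
with exactly one coloring on the other side,
and the two have the same weight $W_\theta$.
\end{itemize}

Now let $M$ be a ribbon cobordism,
and let $F_t\subset\R^4$ be its slice at height $t$.
After a small perturbation, the critical points have distinct heights.
The next lemma is the Morse lemma, seen in projection.

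\begin{lemma}\label{lem21}
Let $(p,s)\in M$ be a critical point.
For small $\delta>0$, the surface-links $F_{s\pm\delta}$
have diagrams $D_\pm$ which coincide outside a $3$-ball $B$,
have no singular points in $B$, and meet $B$ as follows.
\begin{center}
\begin{tabular}{c|c|c}
index & $D_+\cap B$ & $D_-\cap B$\\ \hline
$0$ & a sphere & empty\\
$1$ & an annulus & two disks
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The tangent space of $M$ at $(p,s)$ is a hyperplane $H$ in $\R^4$.
The lines through $p$ form a $3$-dimensional family
and $F_s\setminus\{p\}$ is a surface,
so almost every such line is transverse to $H$ and meets $F_s$ only at $p$.
Rotate $\R^4$ so that one of these lines is a fiber of $\pi$.

Then $(z,t)\mapsto\pi(z)$ maps a neighborhood $U$ of $(p,s)$ in $M$
diffeomorphically onto a neighborhood of $\pi(p)$.
The Morse lemma gives coordinates there in which
$$t-s=x_1^2+x_2^2\pm x_3^2.$$
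Let $B$ be a small round ball about the origin in these coordinates.
Since $M\setminus U$ is compact and has no point of height $s$ over $\pi(p)$,
it has no point of height near $s$ over a neighborhood of $B$.
Hence the parts of $F_{s\pm\delta}$ over $B$ project diffeomorphically
onto the quadrics $x_1^2+x_2^2\pm x_3^2=\delta$
and $x_1^2+x_2^2\pm x_3^2=-\delta$ in $B$.
These are the surfaces in the table.

Finally, put the rest of $F_s$ in general position
by a small isotopy of $\R^4$, fixed over $B$ and applied at all heights.
There are no other critical points nearby, and generic projections are stable.
So outside $B$ the diagram of $F_t$ changes only by an isotopy
while $|t-s|\leq\delta$, and we undo this isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm11}$]
The slices between consecutive critical heights are ambient isotopic,
so it is enough to compare the diagrams $D_+$ and $D_-$ of Lemma~\ref{lem21}.
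Let $C_+$ be a coloring of $D_+$.
The surface $D_+\cap B$ is connected and uncut, so it has a single color $a$.
Color $D_-$ by $C_+$ outside $B$ and by $a$ inside $B$.
The two rules agree on $\partial B$, and $B$ contains no double point,
so this is a coloring $C_-$.
All triple points lie outside $B$, and therefore
$W_\theta(C_+)=W_\theta(C_-)$.
\end{proof}

\section{Obstructions by using $2$-cocycles}\label{sec3}

A {\it $2$-cocycle} is a map $\phi:X^2\to A$ with $\phi(a,a)=0$ and
\begin{equation}\label{eq1}
\phi(a,b)+\phi(a*b,c)=\phi(a,c)+\phi(a*c,b*c).
\end{equation}
Let $C$ color a diagram $D$ of a surface-link $F$,
and let $L$ be an oriented $1$-cycle on $F$ in general position.
Whenever $L$ passes under a sheet at a double point of color $(a,b)$,
record $\phi(a,b)$ if $L$ follows the normal of that sheet,
and $-\phi(a,b)$ otherwise.
The sum is denoted by $W_\phi(L;C)$.
The following check is essentially the one made in \cite{CSS};
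we include it for completeness.

\begin{lemma}\label{lem31}
The weight $W_\phi(L;C)$ depends only on $C$ and the class of $L$
in $H_1(F;\Z)$, and is additive in this class.
\end{lemma}

\begin{proof}
The lower preimages of the double curves form a graph in $F$.
Co-orient each edge by the normal of the sheet above it,
and label it by $\phi(a,b)$, where $(a,b)$ is its color.
Then $W_\phi(L;C)$ is the intersection number of $L$
with this $A$-valued $1$-chain.
It suffices to see that the chain is a cycle,
that is, that a small loop around each vertex has weight zero.
At a branch point the weight is $\pm\phi(a,a)=0$.
At a triple point with colors $a,b,c$,
it is $\phi(b,c)-\phi(b,c)$ on the middle sheet,
and the difference of the two sides of (\ref{eq1}) on the bottom sheet.
\end{proof}

For a surface-knot $F$, the invariant of \cite{CSS} is
$$\Omega_\phi(F)=\{\Omega_\phi(\lambda)\mid\lambda\in H_1(F;\Z)\},
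\qquad
\Omega_\phi(\lambda)=\{W_\phi(\lambda;C)\mid C\in\Col_X(D)\}.$$
One argument gives both its independence of $D$ and Theorem~\ref{thm12}:
colorings move down a ribbon cobordism, and curves move up.

\begin{proposition}\label{prop32}
Let $D_0$ and $D_1$ be diagrams of surface-knots $F_0$ and $F_1$
of the same genus $g$,
and suppose that there is a ribbon cobordism from $F_0$ to $F_1$.
Then there are a map $r:\Col_X(D_1)\to\Col_X(D_0)$
and an isomorphism $j:H_1(F_0;\Z)\to H_1(F_1;\Z)$ such that
$$W_\phi(j\lambda;C)=W_\phi(\lambda;rC)
\quad\text{for all $\lambda$ and $C$.}$$
If $F_0$ and $F_1$ are isotopic, then $r$ can be chosen bijective.
\end{proposition}

\begin{proof}
Up to isotopies of $\R^3$, we can pass from $D_0$ to $D_1$
by finitely many steps $D_-\to D_+$,
each a Roseman move or a change as in Lemma~\ref{lem21},
taking place in a ball $B$.
By (R) and the proof of Theorem~\ref{thm11},
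every coloring of $D_+$ determines a coloring of $D_-$
which agrees with it outside $B$.
Let $r$ be the composite of these maps.
For isotopic surfaces only Roseman moves are needed, and $r$ is then bijective.

Choose curves $L_1,\dots,L_{2g}$ forming a basis of $H_1(F_0;\Z)$.
At each step, the part of the surface of $D_-$ over $B$
is a possibly empty union of disjoint disks.
Slide the curves off these disks, and then regard them as curves on $D_+$.
The sliding preserves their weights by Lemma~\ref{lem31},
and so does the transfer, because the colorings agree outside $B$.
We arrive at curves $L_i'$ on $F_1$, chosen independently of $C$,
with $W_\phi(L_i';C)=W_\phi(L_i;rC)$.
Intersection numbers have not changed,
so the $L_i'$ have a unimodular intersection matrix.
As $H_1(F_1;\Z)$ has rank $2g$, they form a basis.
Put $j[L_i]=[L_i']$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm12}$]
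For two diagrams of one surface-knot,
Proposition~\ref{prop32} gives $\Omega_\phi(j\lambda)=\Omega_\phi(\lambda)$,
so $\Omega_\phi(F)$ is well defined.
For $F_1\geq F_0$ it gives $\Omega_\phi(j\lambda)\subsetm\Omega_\phi(\lambda)$,
and every class in $H_1(F_1;\Z)$ has the form $j\lambda$.
\end{proof}

\section{Two-bridge knots with involutory colorings}\label{sec4}

A quandle is {\it involutory} if $(x*y)*y=x$ for all $x,y$.
The arcs of a diagram of an oriented classical knot $K$
are colored by the rule of Section~\ref{sec2}.
The weight $W_\phi(C)$ is the sum of the terms $\pm\phi(a,b)$
recorded, as in Section~\ref{sec3}, on traveling once along $K$.
The invariant $\Phi_\phi(K)$ is the multi-set of these weights \cite{CJKLS}.

We use the abelian extension $X\times A$ of \cite{CENS},
and Eisermann's idea of reading the weight from the longitude \cite{Eis}.
For $y\in X$, let $g_y$ be the permutation of $X\times A$ given by
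$$(x,u)g_y=(x*y,\ u+\phi(x,y)).$$
Self-distributivity and (\ref{eq1}) say exactly that
\begin{equation}\label{eq2}
g_{y*z}=g_z^{-1}g_yg_z .
\end{equation}
These are the Wirtinger relations.
So a coloring $C$ defines a right action of the knot group $G$ on $X\times A$,
in which the meridian $m_\beta$ of an arc $\beta$ acts as $g_{C(\beta)}$.

Start on an arc $\alpha$ of color $a$, and suppose that $K$ passes under
$\beta_1,\dots,\beta_n$ in turn, with signs $\varepsilon_1,\dots,\varepsilon_n$.
The preferred longitude is
$\ell=m_{\beta_1}^{\varepsilon_1}\cdots m_{\beta_n}^{\varepsilon_n}m_\alpha^{-w}$,
where $w=\sum\varepsilon_i$.
Each factor $m_{\beta_i}^{\varepsilon_i}$ moves the first coordinate
to the color of the next arc
and adds the weight of the crossing to the second.
Since $g_a$ fixes $\{a\}\times A$ pointwise, we obtain
\begin{equation}\label{eq3}
(a,0)\ell=(a,W_\phi(C)).
\end{equation}

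\begin{proof}[Proof of Theorem~$\ref{thm13}$]
Let $O$ be the $G$-orbit of $(a,0)$.
As $X$ is involutory, (\ref{eq2}) shows that $g_a^2$ commutes with every $g_y$.
It fixes $(a,0)$, and hence all of $O$.
All meridians are conjugate, so all their squares act trivially on $O$.
The group of a $2$-bridge knot is generated by two meridians.
Therefore $G$ acts on $O$ through a quotient of the infinite dihedral group,
and the second commutator subgroup $G''$ acts trivially.
But $\ell\in G''$, since $\ell$ bounds a Seifert surface
whose loops all lie in $G'$.
Thus (\ref{eq3}) gives $W_\phi(C)=0$.
\end{proof}

\end{document}
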